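# The complete set of overlap identities in neutral models of evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlaps between genomes in an evolving population resemble those between replicas of a spin glass, and one may ask what replaces the Ghirlanda–Guerra identities when selection is absent. Agliari, Alemanno, Aquaro and Barra proved a family of three-replica identities for the asexual one parent model, and reported numerical evidence that it extends to the species formation model. We answer the question for all neutral mating systems, asexual or sexual, random or assortative. We prove a family of identities, involving any number of replicas, that holds in every such system. We then prove that it is complete: these systems share no other polynomial relation among overlap moments. Within this class, one further identity forces ultrametricity and determines the law of all overlaps, while the Ghirlanda–Guerra identities force self-averaging. Finally, we prove that almost every member of the three-replica family fails in the species formation model whenever macroscopic species coexist.

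## 1 Introduction

### 1.1 Overlap identities in flat landscapes

A population of genomes and a spin glass are both described by an array of overlaps, and both carry two averages. The average over individuals plays the role of the thermal average, and the average over the history plays the role of the disorder average.

In a flat landscape, where mutations do not affect fitness, there are three reference models:

- The One Parent Model (OPM) of Derrida and Peliti [2] is asexual, and its overlap is not self-averaging.
- The Homogeneous Population Model (HPM) of Serva and Peliti [3] has random mating and is self-averaging.
- The Species Formation Model (SFM) of Higgs and Derrida [4] allows mating only above an overlap threshold. In simulations it splits into species.

Agliari, Alemanno, Aquaro and Barra [1] asked which identities govern overlap fluctuations in these models. They derived a two-parameter family for the OPM from its explicit three-replica law, and tested two of its members numerically in the SFM. This leaves open which identities survive sexual reproduction, where no explicit law is available, and whether any such identities imply ultrametricity.

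Several ingredients of our answer are classical. The genealogy of the OPM is Kingman's coalescent [5], and its moment recursion is the equilibrium equation of the tree-valued Fleming–Viot process [6]. Second moments under particular mating schemes belong to two-locus theory [7, 8]. Low-order moment equations for the HPM have recently been used to estimate the genome length needed for speciation [9, 10]. To our knowledge, the identities valid for *all* neutral mating systems have not been classified, and the claim of [1] about the SFM has not been examined analytically.

### 1.2 The reference identities

Write $\langle\cdot\rangle$ for the population average and an overline for the process average. For $x>0$ set

$$A(x)=\overline{\langle q_{12}^x\rangle},\qquad B(x)=\overline{\langle q_{12}^xq_{13}^x\rangle},\qquad m=A(1).$$

The first two Ghirlanda–Guerra identities [11] assert the vanishing of

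$$\varepsilon_3=A(2)-2B(1)+m^2,\qquad \varepsilon_4=A(2)-3\,\overline{\langle q_{12}q_{34}\rangle}+2m^2 .\tag{1.1}$$

By Panchenko's theorem [12], the full Ghirlanda–Guerra family implies ultrametricity.

The identities of [1, Eq. (2.26)] state that, for $\alpha>0$ and $\beta\ge-1/25$,

$$A(2\alpha)+\beta B(\alpha)=(1+\beta)\frac{A(\alpha)A(2\alpha)A(2\alpha/3)}{A(\alpha_+)A(\alpha_-)},\qquad \alpha_\pm=\frac\alpha6\left(5\pm\sqrt{\frac{25\beta+1}{\beta+1}}\right).\tag{1.2}$$

## 2 Overlap fluctuations under arbitrary mating, without selective pressure

We begin with the OPM, which supplies the algebraic tools. We then pass to general neutral mating, where we prove the identities (Theorem 2), their completeness (Theorem 4) and an ultrametricity criterion (Theorem 5). We end with the SFM (Theorem 7).

Our assumptions are the following.

- There are $M$ individuals, and generations do not overlap. The mutation rate $\mu$ satisfies $4M\mu=1/\lambda$, with $\lambda\in(0,\infty)$ fixed.

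- A *mating system* assigns to generation $t$ a probability $K_t$ on ordered pairs of individuals. It may depend arbitrarily on the history $\mathcal F_t$, which may include auxiliary randomness. Given $\mathcal F_t$, the offspring $a$ draw their parents $(G_1(a),G_2(a))$ independently from $K_t$. Equal parents mean asexual reproduction.

- Genomes are infinite, so that, as in [1, 4],
$$q_{ab}(t+1)=\frac{e^{-4\mu}}4\sum_{i,j=1}^2q_{G_i(a)G_j(b)}(t)\quad(a\ne b),\qquad q_{aa}=1.\tag{2.1}$$
The initial matrix is positive semidefinite with entries in $[0,1]$. The recursion preserves both properties.

- The system is *neutral* if every individual has the same expected contribution to the next generation:
$$p_t(b):=\frac12\sum_{b'}\big(K_t(b,b')+K_t(b',b)\big)=\frac1M\quad\text{for all }b,t.$$

The OPM ($G_1=G_2$ uniform) and the HPM (a uniform pair of distinct parents) are neutral. So is every $K_t$ with uniform marginals, however assortative or inbred.

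Choose $t$ uniformly in $\{0,\dots,T-1\}$ and sample distinct individuals from generation $t$. A *limit array* $(q_{ij})_{i\neq j\in\mathbb N}$ is a limit in law of their overlaps along a sequence with $M\to\infty$ and $T/M\to\infty$. Limit arrays exist by compactness and are exchangeable. A *neutral array* is a limit array of neutral systems.

In a limit array, $\langle F\rangle$ is the almost sure limit of the empirical average of $F$ over distinct replicas. The overline, also written $\mathbb E$, is the expectation.

We identify a monomial $\prod_{i<j} q_{ij}^{n_{ij}}$ with the multigraph $\Gamma$ having $n_{ij}$ edges between $i$ and $j$. Graphs are taken up to isomorphism and without isolated vertices.

- $|\Gamma|$ is the number of edges.
- $\mathcal V_k$ is the real span of the graphs with at most $k$ edges, including the empty graph $1$.
- $\langle\Gamma\rangle_t$ is the average of $\Gamma$ over distinct individuals of generation $t$.
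- The disjoint union satisfies $\langle\Gamma\sqcup\Gamma'\rangle_t=\langle\Gamma\rangle_t\langle\Gamma'\rangle_t+O(1/M)$, with equality in a limit array.

### 2.1 The One Parent Model

Let $\Gamma$ have $n$ vertices. Write $\Gamma/ij$ for the graph obtained by merging $i$ with $j$ and deleting loops, and define

$$L\Gamma=\sum_{i<j}(\Gamma/ij-\Gamma)-\frac{|\Gamma|}{\lambda}\,\Gamma .$$

Sorting $n$ offspring by the partition $\sigma$ into groups with a common parent gives, for one OPM generation,

$$\begin{aligned}\mathbb E[\langle\Gamma\rangle_{t+1}\mid\mathcal F_t]&=e^{-4\mu|\Gamma|}\sum_\sigma\frac{M(M-1)\cdots(M-|\sigma|+1)}{M^n}\langle\Gamma/\sigma\rangle_t\\&=\langle\Gamma\rangle_t+\frac1M\langle L\Gamma\rangle_t+O(M^{-2}).\end{aligned}\tag{2.2}$$

In particular, $\lfloor sM\rfloor$ generations act on $\mathcal V_k$ as $e^{sL}+O(1/M)$.

If graphs are ordered by their number of vertices, $L$ is triangular. Its diagonal entries are $-\binom n2-|\Gamma|/\lambda$, which are negative except for the empty graph. Hence there is a unique linear functional $\pi$ with $\pi(1)=1$ and $\pi L=0$, and

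$$\mathcal V_k=\mathbb R1\oplus L\mathcal V_k,\qquad e^{sL}f\to\pi(f)1\quad(s\to\infty).\tag{2.3}$$

Let $\tau_{ij}$ be the merging times in Kingman's coalescent, where each pair of blocks merges at rate one. We call $(e^{-\tau_{ij}/\lambda})$ the *Kingman array*. The following is the classical moment recursion [2, 5, 6] in our notation.

**Proposition 1.** *The limit array of the OPM is the Kingman array. It is the only exchangeable array in $[0,1]$ with $\overline{\langle L\Gamma\rangle}=0$ for all $\Gamma$.*

*Proof.* Summing (2.2) over $t<T$ shows that the time average of $\mathbb E\langle L\Gamma\rangle_t$ is $O(M/T+1/M)$. So the moments of any limit array are given by $\pi$. Conditioning on the first merger shows that the Kingman array satisfies the same recursion. Moments determine the law of a bounded array. ∎

The recursion also holds for real edge weights. The one-edge and two-edge cases give

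$$A(x)=\frac{\lambda}{\lambda+x},\qquad \Big(3+\frac{2x}\lambda\Big)B(x)=A(2x)+2A(x).$$

These are the two formulas from which (1.2) is obtained in [1].

### 2.2 The Homogeneous Population Model and general neutral mating

#### 2.2.1 A class of identities insensitive to mating

Two sequences of graphs will be singled out:

$$D_n=q_{12}q_{34}\cdots q_{2n-1,2n}\quad(D_0=1),\qquad P_n=q_{12}q_{13}\sqcup D_{n-2}\quad(n\ge2).$$

Set $Q=\langle q_{12}\rangle$ and $W=\langle q_{12}q_{13}\rangle-Q^2$. Thus $W$ is the variance, across individuals, of the mean overlap with the rest of the population.

**Theorem 2.** *In every neutral array, $m=\lambda/(1+\lambda)$ and*

$$\overline{(Q-m)\,\phi(Q)}=2m\;\overline{W\,\phi'(Q)}\qquad\text{for all }\phi\in C^1[0,1].\tag{2.4}$$

*Equivalently, $\overline{\langle LD_n\rangle}=0$ for all $n\ge1$.*

*Proof.* The $n$ factors of $D_n$ involve disjoint pairs of offspring, so they are independent given $\mathcal F_t$. For any mating system, (2.1) therefore gives

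$$\mathbb E[\langle D_n\rangle_{t+1}\mid\mathcal F_t]=\Big(e^{-4\mu}\sum_{b,b'}p_t(b)p_t(b')q_{bb'}(t)\Big)^n.\tag{2.5}$$

Under neutrality the right side is the same function of $q(t)$ as in the OPM. So (2.2) holds for $\Gamma=D_n$, and summing over $t$ gives $\overline{\langle LD_n\rangle}=0$.

Among the pairs of vertices of $D_n$, there are $n$ adjacent ones, whose merger gives $D_{n-1}$. Merging any of the other $2n(n-1)$ pairs gives $P_n$. Hence

$$\tfrac1nLD_n=D_{n-1}-(1+\lambda^{-1})D_n+2(n-1)(P_n-D_n).\tag{2.6}$$

The case $n=1$ gives the value of $m$. Multiplying (2.6) by $m$ then gives (2.4) for $\phi(Q)=Q^{n-1}$. Polynomials are dense in $C^1[0,1]$. ∎

The identities (2.4) contain no parameter of the model. The first nontrivial one is

$$\overline{\langle q_{12}q_{34}\rangle}-m^2=2m\left(\overline{\langle q_{12}q_{13}\rangle}-\overline{\langle q_{12}q_{34}\rangle}\right).\tag{2.7}$$

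Under random mating, (2.7) corresponds to the one equation of the classical two-locus system [7, 8] that does not involve the recombination rate.

The proof uses only that the offspring genomes are conditionally independent, each with mean $e^{-2\mu}$ times the mean genome of the parental generation. Theorem 2 therefore also holds for genomes of any finite length, with arbitrary linkage, and with mating that depends on the genomes themselves.

**Corollary 3.** *In every neutral array, the quantities (1.1) satisfy*

$$A(2)-m^2=(3\lambda+1)\,\varepsilon_4-3\lambda\,\varepsilon_3 .$$

*In particular, the Ghirlanda–Guerra identities hold only if $q_{12}$ is constant.*

*Proof.* Put $v=A(2)-m^2$. Then $B(1)-m^2=(v-\varepsilon_3)/2$ and $\overline{Q^2}-m^2=(v-\varepsilon_4)/3$. Equation (2.7) reads $(3+\lambda^{-1})(\overline{Q^2}-m^2)=2(B(1)-m^2)$. Substituting and solving for $v$ gives the claim. ∎

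#### 2.2.2 There are no other identities

Let $\mathcal A_k$ be the affine space of linear functionals $\ell$ on $\mathcal V_k$ such that $\ell(1)=1$ and $\ell(LD_n)=0$ for $1\le n\le k$. By Theorem 2, the moments of every neutral array define a point of $\mathcal A_k$.

**Theorem 4.** *For every $\lambda>0$ and $k\ge1$, the moments of neutral arrays fill a subset of $\mathcal A_k$ with nonempty relative interior. Consequently:*

1. *A polynomial in overlap moments vanishes on all neutral arrays with parameter $\lambda$ if and only if it lies in the ideal generated by the expressions $\overline{\langle LD_n\rangle}$, $n\geq1$.*
2. *When $\lambda$ also varies, the moments of the nonempty graphs other than the $P_n$ are algebraically independent. The moments of the $P_n$ are determined from them by (2.4).*

The idea is to write a putative identity as $Lf$, and to show that $f$ must be unchanged by a generation of random mating. Working with linear combinations of graphs, and separating them by weighted templates as in Step 3, is borrowed from the theory of graph limits [13].

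*Proof.* Let $R\Gamma$ be the average of the $4^{|\Gamma|}$ graphs obtained by replacing each vertex by two copies and attaching each edge end to one of the two. In an HPM generation, the parents of a fixed number of offspring are all distinct with probability $1-O(1/M)$. So

$$\mathbb E[\langle\Gamma\rangle_{t+1}\mid\mathcal F_t]=\langle R\Gamma\rangle_t+O(1/M).\tag{2.8}$$

Repeated splitting eventually separates all edge ends, so $R^j\Gamma\to D_{|\Gamma|}$ as $j\to\infty$. Therefore

$$f\in\mathcal V_k,\quad Rf=f\quad\Longrightarrow\quad f\in\operatorname{span}(D_0,\dots,D_k).\tag{2.9}$$

**Step 1: test systems.** Choose integers $s_0,r\ge1$, a rational $s>0$, and $w$ equal to either $0$ or a graph. Starting from identical genomes, repeat the following cycle:

1. Run $s_0M$ generations of the OPM.
2. Run $r$ generations of the HPM.
3. Run $\lfloor sM\rfloor$ generations of the OPM.
4. Toss a coin with success probability $\langle w\rangle_t$. On success run one HPM generation, and otherwise one OPM generation.

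These systems are neutral. Together with the OPM itself they form a countable family. Take $T=M^2$ and, by a diagonal argument, one sequence of values of $M$ along which all of them have limit arrays.

Suppose that $F\in\mathcal V_k$ has $\overline{\langle F\rangle}=0$ in all these arrays. We will show that

$$F\in\operatorname{span}(LD_1,\dots,LD_k).\tag{2.10}$$

The OPM gives $\pi(F)=0$. By (2.3), $F=Lf$ for some $f\in\mathcal V_k$. Put $g=Rf-f$. By (2.9), it suffices to prove that $g=0$.

**Step 2: balance over a cycle.** The number of cycles tends to infinity and $\langle f\rangle_t$ is bounded. So the expected increment of $\langle f\rangle_t$ per cycle, averaged over cycles, tends to zero. We compute its contributions as $M\to\infty$.

By (2.2), stages 1 and 3 together contribute $(s_0+s)\overline{\langle F\rangle}=0$.

By (2.3), the expectation of any fixed $\langle h\rangle_t$ at the end of stage 1 is $\pi(h)$, up to an error that vanishes as $s_0\to\infty$. This error is uniform in the state at the start of the cycle. Up to such errors, (2.8) shows that stage 2 contributes $\pi(R^rf-f)$, and that stage 4 contributes $\pi R^re^{sL}(w\sqcup g)$.

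Letting $s_0\to\infty$, we obtain

$$\pi(R^rf-f)+\pi R^re^{sL}(w\sqcup g)=0 .$$

The choice $w=0$ shows that the first term vanishes. The second term then vanishes for every graph $w$, and by linearity

$$\pi R^re^{sL}(g\sqcup g)=0\qquad\text{for all $r\geq1$ and all rational }s>0.\tag{2.11}$$

**Step 3: extracting the coefficients of $g$.** We construct an array whose moments are $\pi R^re^{sL}$. Take a Kingman array $q^0$ and disjoint sets $U_1,U_2,\dots$ of $2^r$ replicas each. Set

$$Y_{ij}=4^{-r}\sum_{u\in U_i,\ v\in U_j}q^0_{uv}\quad(i\neq j),\qquad Y_{ii}=1.$$

Expanding products shows that $Y$ has moments $\pi R^r$.

Now run an independent Kingman coalescent for time $s$, and label its blocks in uniformly random order. Two replicas in the same block receive overlap $e^{-\tau/\lambda}$, where $\tau$ is their merging time. Replicas in blocks $i\ne j$ receive overlap $e^{-s/\lambda}Y_{ij}$. Conditioning on the first merger shows that this array has moments $\pi R^re^{sL}$. By (2.11), it satisfies $\langle g\rangle=0$ almost surely.

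Let $n=2k$. Choose a labelled representative of each graph, so that $g$ becomes a polynomial of degree at most $k$ in the overlaps of $n$ replicas.

We use two standard facts [5]. At any time $s>0$, the coalescent has exactly $n$ blocks with positive probability. Given this event, the block frequencies $p=(p_1,\dots,p_n)$ are uniform on the simplex.

On this event, every overlap is within $s/\lambda$ of the corresponding entry of $Y$. Hence $|\langle g\rangle-H(p,Y)|\le Cs$, where $C$ depends only on $g$ and $\lambda$, and

$$H(p,Y)=\sum_{\varphi:\{1,\dots,n\}\to\{1,\dots,n\}}p_{\varphi(1)}\cdots p_{\varphi(n)}\;g\big((Y_{\varphi(i)\varphi(j)})_{i<j}\big).$$

The conditional law of $(p,Y)$ is a product law that does not depend on $s$. Letting $s\to0$ and using continuity, we find that $H(p,Y)=0$ for every $p$ in the simplex and every $Y$ in the support.

Since $H$ is homogeneous in $p$, all its coefficients vanish. The coefficient of $p_1\cdots p_n$ is

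$$\tilde g(Y)=\sum_{\sigma\in S_n}g\big((Y_{\sigma(i)\sigma(j)})_{i<j}\big).$$

So $\tilde g$ vanishes on the support of $(Y_{ij})_{i<j\le n}$.

**Step 4: the support contains a grid.** Fix a partition of finitely many replicas. Consider the matrix equal to $1$ within blocks and $0$ between blocks. It lies in the support of the Kingman array. Indeed, for any small $\delta>0$, with positive probability the blocks form before time $\delta$ and no other merger occurs before time $1/\delta$.

Take $r$ with $2^r\ge nk$, and let $c_{ij}\in\{0,\dots,k\}$ be arbitrary for $i<j\le n$. For each such pair, form a block from $c_{ij}$ elements of $U_i$ and one element of $U_j$. The size of the $U_i$ allows us to choose these blocks disjoint. Leave all other elements as singletons.

This partition gives $Y_{ij}=4^{-r}c_{ij}$. Thus $\tilde g$ vanishes on a product grid with $k+1$ values in each variable. As its degree is at most $k$, it is the zero polynomial. Non-isomorphic graphs contribute disjoint sets of monomials to $\tilde g$, so $g=0$. This proves (2.10).

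**Step 5: conclusion.** By (2.10), the moments of the test arrays have affine hull $\mathcal A_k$. Any finite convex combination of them is realized by a neutral system, namely one that selects a test system at random at time zero. Their convex hull has nonempty interior in $\mathcal A_k$, which is the main assertion.

A polynomial vanishing on an open subset of $\mathcal A_k$ vanishes on all of $\mathcal A_k$. It therefore lies in the ideal generated by the defining affine equations. This proves statement 1.

By (2.6), the moments of the nonempty graphs other than $D_1$ and the $P_n$ are free coordinates on $\mathcal A_k$. The moment $m$ of $D_1$ runs through $(0,1)$ as $\lambda$ varies. This proves statement 2. ∎

For example, (1.2) with $\alpha=3$ and $\beta=1/2$ reads

$$A(1)A(4)\big(2A(6)+B(3)\big)=3A(2)A(3)A(6).$$

Here $B(3)$ is one of the free coordinates on $\mathcal A_6$. So, for every $\lambda$, this identity fails for some neutral mating system.

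#### 2.2.3 One further identity forces ultrametricity

The next proof views the overlap as an average over gene genealogies in a fixed pedigree. This is a familiar viewpoint in population genetics; see, for example, [14].

**Theorem 5.** *For a neutral array, let*

$$\Delta=\frac{m}{2-m}-\overline{\langle q_{12}^2\rangle}.$$

*The array can be coupled with a Kingman array $\hat q$ so that $\mathbb E(q_{ij}-\hat q_{ij})^2=\Delta$ for all $i\ne j$. In particular, $\Delta\ge0$ and*

$$\mathbb E\big(\min(q_{12},q_{13})-q_{23}\big)_+^2\le6\Delta,\qquad \big|\overline{\langle\Gamma\rangle}-\pi(\Gamma)\big|\le|\Gamma|\sqrt\Delta .$$

*Thus the single identity $\Delta=0$ implies that $q$ is the Kingman array. It is then ultrametric and satisfies all of (1.2).*

*Proof.* Give each offspring $a$ a fair coin, independent of everything else, and use it to choose $G(a)$ between $G_1(a)$ and $G_2(a)$. Define $\hat q(0)=q(0)$, $\hat q_{aa}=1$, and

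$$\hat q_{ab}(t+1)=e^{-4\mu}\,\hat q_{G(a)G(b)}(t)\qquad(a\neq b).$$

By neutrality, the $G(a)$ are independent and uniform given the past and the earlier coins. So $\hat q$ is an OPM.

Averaging over the coins reproduces (2.1). By induction, $q(t)$ is the conditional expectation of $\hat q(t)$ given the pedigree and the initial matrix. Hence

$$\mathbb E(q_{ab}-\hat q_{ab})^2=\mathbb E\hat q_{ab}^2-\mathbb Eq_{ab}^2.$$

Pass to a joint subsequential limit. By Proposition 1, $\hat q$ becomes the Kingman array, with $\mathbb E\hat q_{12}^2=\lambda/(\lambda+2)=m/(2-m)$. This gives the coupling.

Put $\delta_{ij}=|q_{ij}-\hat q_{ij}|$. Since $\hat q$ is ultrametric,

$$\min(q_{12},q_{13})-q_{23}\le\max(\delta_{12},\delta_{13})+\delta_{23}.$$

The square of the right side is at most $2(\delta_{12}^2+\delta_{13}^2+\delta_{23}^2)$, which gives the first bound. The second follows by replacing one factor of $\Gamma$ at a time. ∎

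### 2.3 The Species Formation Model

Fix $q_{\min}\in(0,1)$. Call $b'\ne b$ a *partner* of $b$ if $q_{bb'}>q_{\min}$, and let $d(b)$ be the number of partners of $b$.

In the SFM [4, 1], the first parent is uniform among the individuals with $d(b)\ge1$. The second is uniform among the partners of the first. If nobody has a partner, any rule may be used.

This model need not be neutral in our sense, since some individuals may be chosen as partners more often than others. The next two subsections do not assume neutrality.

#### 2.3.1 Rigidity of the three-replica identities

**Lemma 6.** *Suppose that an exchangeable array in $[0,1]$, not identically zero, satisfies all the identities (1.2). Put $\theta=\mathbb P(q_{12}>0)$ and $q_0=\operatorname{ess\,sup}q_{12}$. Then, for some $\gamma\ge0$ and all $x>0$,*

$$A(x)=\frac{\theta q_0^x}{1+\gamma x},\qquad B(x)=\frac{\theta q_0^{2x}\,(3+5\gamma x)}{(1+\gamma x)(1+2\gamma x)(3+2\gamma x)}.\tag{2.12}$$

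*If $\gamma=0$, then $q_{12}=q_{13}$ almost surely.*

*Proof.* The function $A$ is positive and real analytic on $(0,\infty)$. Rewrite (1.2) as

$$\frac1{A(\alpha_+)A(\alpha_-)}=\frac{B(\alpha)+\big(A(2\alpha)-B(\alpha)\big)/(1+\beta)}{A(\alpha)A(2\alpha)A(2\alpha/3)}.\tag{2.13}$$

Write $\alpha_\pm=x\pm u$ with $x=5\alpha/6$. As $\beta$ varies, $u$ covers $[0,x)$, and

$$\frac1{1+\beta}=\frac{3(x^2-u^2)}{2\alpha^2}.$$

So the right side of (2.13) is affine in $u^2$. For some function $\kappa$ we therefore have

$$\log A(x+u)+\log A(x-u)-2\log A(x)=-\log\big(1-\kappa(x)u^2\big).$$

Comparing the coefficients of $u^2$, $u^4$ and $u^6$ gives

$$\kappa=(\log A)'',\qquad\kappa''=6\kappa^2,\qquad\kappa''''=120\kappa^3 .$$

Differentiating the second equation twice gives $\kappa''''=12(\kappa')^2+72\kappa^3$. Hence $(\kappa')^2=4\kappa^3$.

Either $\kappa\equiv0$, or $\kappa=(x+c)^{-2}$ on some interval. In the second case analyticity extends the formula to $(0,\infty)$ and forces $c\ge0$. The value $c=0$ would make $A$ unbounded near zero, so $c>0$.

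Integrate twice, and use $A(0+)=\theta$ and $A(x)^{1/x}\to q_0$. This gives the formula for $A$, with $\gamma=0$ or $\gamma=1/c$.

Letting $\beta\to\infty$ in (2.13) gives

$$B(\alpha)=\frac{A(\alpha)A(2\alpha)A(2\alpha/3)}{\theta A(5\alpha/3)},$$

which is the formula for $B$. If $\gamma=0$, then $\mathbb E(q_{12}-q_{13})^2=2A(2)-2B(1)=0$. ∎

#### 2.3.2 Their violation when species coexist

**Theorem 7.** *Let $\lambda>0$ and $q_{\min}\in(0,1)$. Suppose that a limit array of the SFM satisfies*

$$\mathbb P(q_{12}>q_{\min})>0\qquad\text{and}\qquad\mathbb P(q_{12}\ne q_{13})>0.\tag{2.14}$$

*Then (1.2) fails for Lebesgue-almost every $(\alpha,\beta)$.*

Both conditions hold if, with positive probability, an individual can mate with a positive fraction of the population and cannot mate with another positive fraction. This is the regime of coexisting species shown in the simulations of [1, 4].

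The mechanism is as follows. Formula (2.12) requires most individuals to have many relatives with overlap close to $q_0$. Such individuals have many partners, and mating with a random partner dilutes these large overlaps in one generation. The remaining individuals are too few to restore them.

*Proof.* Both sides of (1.2) are real analytic on $(0,\infty)\times(-1/25,\infty)$. If they agree on a set of positive measure, they agree everywhere, including at $\beta=-1/25$ by continuity. Suppose this is the case.

By Lemma 6 and (2.14), formula (2.12) holds with $\gamma>0$ and $q_0>q_{\min}$. As $x\to\infty$,

$$A(x)\sim\frac{\theta q_0^x}{\gamma x},\qquad\frac{\theta B(x)}{A(x)^2}\to\frac54 .\tag{2.15}$$

We work at finite $M$, in the uniformly chosen generation $t$. Limits in $M$ are taken along the sequence defining the array, and before any other limit.

Write $q(t)$ as the Gram matrix of unit vectors $S_b$. For a parent pair $\xi=(b,b')$, put

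$$X_\xi=\tfrac12(S_b+S_{b'}),\qquad h_x(\xi)=\sum_{\xi'}K_t(\xi')\,(X_\xi\cdot X_{\xi'})^x\in[0,1].$$

Draw $\xi$ from $K_t$. By (2.1), offspring overlaps have the form $e^{-4\mu}X_\xi\cdot X_{\xi'}$. Shifting $t$ by one does not change the limit array. Therefore

$$\mathbb Eh_x\to A(x),\qquad\mathbb Eh_x^2\to B(x).\tag{2.16}$$

For $\eta>0$, let $\Phi=\{b:d(b)\ge\eta M\}$. Let $\mathcal E$ be the event that the first parent in $\xi$ belongs to $\Phi$.

**Step 1: the event $\mathcal E$ is likely.** For a uniform individual $b$, the variable $M^{-1}\sum_{b'}q_{bb'}^x$ has first and second moments tending to $A(x)$ and $B(x)$. If $b\notin\Phi$, it is at most $q_{\min}^x+\eta+1/M$. By Cauchy–Schwarz,

$$A(x)\le q_{\min}^x+\eta+\Big(B(x)\,\liminf_M\mathbb P(b\in\Phi)\Big)^{1/2}.$$

By (2.15), $(A(x)-q_{\min}^x)^2/B(x)\to4\theta/5$. Choosing $x$ large and then $\eta$ small, we obtain $\liminf_M\mathbb P(b\in\Phi)\ge3\theta/5$.

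Every member of $\Phi$ is chosen as first parent with probability at least $1/M$. Hence

$$\liminf_M\mathbb P(\mathcal E)\ge3\theta/5.\tag{2.17}$$

We keep this $\eta$ fixed from now on.

**Step 2: the contribution of $\mathcal E$ is negligible.** Let $x$ be a positive integer, and set

$$\Psi=\sum_\xi K_t(\xi)X_\xi^{\otimes x},\qquad\Psi_{\mathcal E}=\sum_{\xi\in\mathcal E}K_t(\xi)X_\xi^{\otimes x}.$$

Then $\mathbb E[h_x;\mathcal E]=\mathbb E[\Psi_{\mathcal E}\cdot\Psi]$ and $\mathbb E\|\Psi\|^2\to A(x)$.

If $b\in\Phi$, then $b$ has at least $\eta M$ partners, and each of them is an eligible first parent. So $K_t(b,b')\le(\eta M)^{-2}$. It follows that

$$\limsup_M\mathbb E\|\Psi_{\mathcal E}\|^2\le\eta^{-4}\,\mathbb E\Big(\frac{q_{13}+q_{14}+q_{23}+q_{24}}4\Big)^x .$$

Let $z=q_{13}q_{14}/q_0^2$. All overlaps are at most $q_0$, and $u+v\le1+uv$ for $u,v\in[0,1]$. The average of the four overlaps is therefore at most $q_0(3+z)/4$.

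By (2.12), there is a constant $C$ such that $\mathbb Ez^j\le C/((j+1)(j+2))$ for all integers $j\ge0$. Thus

$$\mathbb E\Big(\frac{3+z}4\Big)^x\le C\sum_{j=0}^x\binom xj\frac{(1/4)^j(3/4)^{x-j}}{(j+1)(j+2)}\le\frac{16C}{(x+1)(x+2)} .$$

Cauchy–Schwarz and (2.15) now give, as $x\to\infty$,

$$\limsup_M\mathbb E[h_x;\mathcal E]=O\big(q_0^x\,x^{-3/2}\big)=o(A(x)).\tag{2.18}$$

**Step 3: the complement cannot compensate.** Let $0<\delta\le\eta q_{\min}/4$. On $\mathcal E$, the first parent in $\xi$ has at least $\eta M$ partners. Each of them is the first parent in $\xi'$ with probability at least $1/M$. Since all overlaps are nonnegative, $h_1(\xi)\ge\eta q_{\min}/4$. Thus $\mathcal E\subset\{h_1\ge\delta\}$.

For $0<y<1$ we have $h_y\ge h_1$, and so

$$\mathbf 1\{h_1\ge\delta\}\le h_y+\delta^{-1}h_y(1-h_y).$$

Take expectations, use (2.16), and let $y\to0$. Since $A(0+)=B(0+)=\theta$, we obtain $\limsup_M\mathbb P(h_1\ge\delta)\le\theta$. Together with (2.17), this gives

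$$\limsup_M\mathbb P(\mathcal E^c,\ h_1\ge\delta)\le2\theta/5.$$

For $x\ge1$ we have $h_x\le h_1$. By Cauchy–Schwarz,

$$\limsup_M\mathbb E[h_x;\mathcal E^c]\le\delta+\sqrt{2\theta B(x)/5}.$$

Let $\delta\to0$ and add (2.18). The result is

$$A(x)\le o(A(x))+\sqrt{2\theta B(x)/5}.$$

Dividing by $A(x)$ and using (2.15) gives $1\le1/\sqrt2$, a contradiction. ∎

One consequence requires no hypothesis on the array. For any $\lambda$ and $q_{\min}\in(0,1)$, no limit array of the SFM has the three-replica law of a Kingman array, since that law satisfies both (1.2) and (2.14).

#### 2.3.3 What replaces them

Formula (2.5) holds for the SFM as well. Define

$$Q_t^{\rm unif}=M^{-2}\sum_{b,b'}q_{bb'}(t),\qquad Q_t^{\rm par}=\sum_{b,b'}p_t(b)p_t(b')q_{bb'}(t).$$

Comparing (2.5) with (2.2) and summing over time gives the exact defect of the neutral identities:

$$\overline{\langle LD_n\rangle}=\lim_M M\,\mathbb E\big[(Q_t^{\rm unif})^n-(Q_t^{\rm par})^n\big].\tag{2.19}$$

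Call a generation *separated* if the partner relation is a disjoint union of cliques, each with at least two members. In such a generation $p_t\equiv1/M$. Only generations that are not separated can therefore contribute to (2.19).

This unintended selection can be removed while keeping the threshold. For partners $b,b'$, set

$$K_t(b,b')=\frac1{M\max(d(b),d(b'))},$$

and give the remaining mass in each row, up to the total $1/M$, to asexual reproduction. This kernel is symmetric with uniform marginals, and it coincides with the SFM in every separated generation. For this balanced SFM, Theorem 2, Corollary 3 and Theorem 5 hold for all $\lambda$ and $q_{\min}$.

## 3 Conclusions

The identities of [1] come from the genealogy of the OPM and do not hold for neutral evolution in general. The identities shared by all neutral mating systems are (2.4), and Theorem 4 shows that they generate every shared polynomial relation. Adding the single equation $\overline{\langle q^2\rangle}=m/(2-m)$ forces ultrametricity and the whole OPM law, with an explicit error bound when the equation holds approximately. Adding the Ghirlanda–Guerra identities instead removes all fluctuations.

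The last statement relies on offspring choosing their parents independently. Heavy-tailed family sizes can produce the Bolthausen–Sznitman genealogy of spin-glass states without any selection [15].

For the SFM, Theorem 7 shows that the family (1.2) is incompatible with the coexistence of macroscopic species. We have not proved that such species do form in the large-population limit, and the evidence for that remains numerical. The theorem also allows an exceptional null set of parameters, so it does not decide the two individual members tested in [1]. Whether the defect (2.19) vanishes in the original, unbalanced SFM remains open.
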